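\documentclass[pra,aps,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Vanishing lower threshold and infinitely many stability windows of metastable supersolids in spin-orbit coupled Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A supersolid selects its own period, but it can survive being stretched or compressed. For the stripes of a spin-orbit coupled Bose-Einstein condensate, numerical work has found stability in one interval of wave numbers, $k_{c1}<k<k_{c2}$. We treat stretched stripes analytically within Gross-Pitaevskii theory, retaining all harmonics, for any Raman coupling $0<\Omega\le 2k_0^2/5$, where $k_0$ is the spin-orbit strength. We prove that the lower threshold disappears above a critical density, which we obtain in closed form. Stripes of every period longer than the optimal one are then stable at all excitation momenta. Just below this density, and for $g_{12}/g<\sqrt{\Omega/2k_0^2}$, the stable wave numbers do not form an interval. The same branch of stripes has infinitely many further stability windows, which accumulate at $k=0$ and are separated by dynamically unstable gaps. The asymptotic spacing of the windows is explicit, and they contain half of all long periods.
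\end{abstract}

\maketitle

\section{Introduction}

In a supersolid, superfluidity coexists with a density modulation whose period is chosen by the system itself. The stripe phase of a Bose-Einstein condensate (BEC) with Raman-induced spin-orbit coupling is one realization \cite{lin,ho,li12}. Its spectrum has two Goldstone modes \cite{li13}. The stripes have been detected in experiments \cite{li17,putra}, and recently their compression mode has been observed \cite{chisholm}.

The ground state and its excitations are described by perturbation theory in the Raman coupling \cite{martone21} and by hydrodynamics \cite{poli}. Excited stripes are less well understood. Xia \emph{et al.} \cite{xia} computed the Bogoliubov spectrum of stripes whose wave number $k$ differs from the optimal value $k_m$. They found stability for $k_{c1}<k<k_{c2}$ and dynamical instability outside this interval. Later work extended such calculations to stripes that carry a supercurrent \cite{lyu} and to traveling stripes \cite{martone26}. In these studies the stability boundaries at nonzero Raman coupling are located numerically, for selected parameters. Is there always a limit to how far a supersolid can be stretched? Once stability has been lost, can it return at a longer period?

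Here we answer both questions for the stripes of Ref.~\cite{xia}. Above an explicit density we prove that $k_{c1}=0$. Just below it, if the interspecies repulsion is not too strong, we prove that stability is lost and regained infinitely many times as $k\to0$. Neither result uses an expansion in the Raman coupling or in the interactions.

A strongly stretched stripe is a chain of kinks in the relative phase of the two components. Without spin-orbit coupling, such kinks were introduced by Son and Stephanov \cite{son}, and the stability of their chains was studied by Usui and Takeuchi \cite{usui}. With spin-orbit coupling, the kink profile obeys the equation of a traveling wall in the parametrically driven nonlinear Schr\"odinger equation, which was solved numerically in Ref.~\cite{barashenkov}. It is also known that oscillating tails can lock kinks together \cite{coullet}. Sandstede and Scheel showed that such tails control the stability of long wave trains near a stable pulse \cite{sandstede}. We use this mechanism, and derive the version needed for a condensate. The main new ingredient is a set of pointwise bounds on the nonlinear stripe, which give control of the whole branch and of its limiting kink.

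Section \ref{sec2} introduces the model, states the results and constructs the stripes. Section \ref{sec3} determines when the lower threshold vanishes, and Sec.~\ref{sec4} establishes the infinite sequence of windows. We discuss the required parameters in Sec.~\ref{sec5} and conclude in Sec.~\ref{sec6}.

\section{Nonlinear dispersion}
\label{sec2}

With $\hbar=m=1$, the single-particle Hamiltonian is $\hat H_0=\frac12(-i\partial_x-k_0\sigma_z)^2+\frac{\Omega}{2}\sigma_x$, where $k_0>0$. Stationary states at chemical potential $\mu$ are critical points of
\begin{align}
F=\int\dd x\Big[&\Psi^\dagger(\hat H_0-\mu)\Psi+\frac{g_d}{2}(\Psi^\dagger\Psi)^2\nonumber\\
&+\frac{g_s}{2}(\Psi^\dagger\sigma_z\Psi)^2\Big].
\end{align}
Here $g_{d,s}=(g\pm g_{12})/2$, and $g$ and $g_{12}$ are the intraspecies and interspecies couplings. We assume
\begin{equation}
|g_{12}|<g,\qquad 0<\Omega\le\tfrac25k_0^2 .
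\label{range}
\end{equation}
We vary $k$ at fixed $\mu$, and define
\begin{gather}
\beta=\sqrt{\Omega/2},\qquad n_0=(\mu-k_0^2/2+\beta^2)/g_d,\nonumber\\
c^2=g_dn_0,\qquad c_s^2=g_sn_0 .
\end{gather}
Thus $n_0$ is the density of the uniform zero-momentum state. It is also the limit of the mean stripe density as $k\to0$.

Any spinor can be written in terms of two complex fields as
\begin{equation}
\Psi=\sqrt{\frac{n_0}{2}}\begin{pmatrix}\psi+i\chi\\-\psi^*-i\chi^*\end{pmatrix}.
\label{spinor}
\end{equation}
A stripe of wave number $k$ and period $d=\pi/k$ is a stationary state with $\chi=0$ and
\begin{equation}
\psi(x+d)=-\psi(x),\qquad \psi(-x)=-\psi^*(x).
\label{sym}
\end{equation}
Up to an overall phase, it has the form used in Ref.~\cite{xia}: only odd harmonics of $k$ occur, and $\Psi_\downarrow=\Psi_\uparrow^*$. Its excitation momentum $q$ is defined modulo $2k$. We call a stripe \emph{stable} if the second variation of $F$ is positive at every $q$, apart from the translation and phase zero modes at $q=0$. This excludes both Landau and dynamical instability.

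The results involve two densities,
\begin{equation}
n_d=\frac{2\big(k_0+\sqrt{\Omega/2}\big)^2}{g+g_{12}},\qquad
n_s=\frac{2k_0^2-\Omega}{g-g_{12}} .
\label{nc}
\end{equation}
Note that $n_0\ge n_d$ means $c\ge k_0+\beta$, and $n_0\ge n_s$ means $c_s^2\ge k_0^2-\beta^2$. Moreover, $n_d>n_s$ exactly when $g_{12}/g<\beta/k_0$. Under condition (\ref{range}) we prove the following.

\emph{(i) No lower threshold.} For $n_0\ge n_d$, the two-plane-wave state of $\Omega=0$ continues to a branch of stripes covering $0<k\le k_*$. Here $k_*>\max(k_0,k_m)$, and $k_m$ minimizes $F$ per unit length on the branch. If $n_0\ge\max(n_d,n_s)$, all these stripes are stable.

\emph{(ii) Spin instability.} If $n_d\le n_0<n_s$, all stripes of the branch with sufficiently small $k$ are dynamically unstable.

\emph{(iii) Infinitely many windows.} Let $n_d>n_s$. For every $n_0$ in some interval $n_d-\Delta n<n_0<n_d$, the branch still extends to $k=0$. It is stable in a window around $k_m$, whose lower edge $k_{c1}$ is positive and tends to zero as $n_0\to n_d$. Put
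\begin{equation}
p=\sqrt{k_0^2-(c-\beta)^2}.
\label{p}
\end{equation}
There is a phase $\alpha$ such that, for any $\epsilon>0$ and all sufficiently large $d$, the stripe is
\begin{equation}
\begin{array}{ll}
\text{stable} &\text{if } \cos(pd+\alpha)>\epsilon,\\
\text{dynamically unstable} &\text{if } \cos(pd+\alpha)<-\epsilon .
\end{array}
\label{windows}
\end{equation}

Statements (ii) and (iii) show that the critical density in (i) cannot be lowered, whichever of $n_d$ and $n_s$ is the larger.

\emph{Stationary equations.} Write $\psi=re^{i\theta}$, $v=\im\psi$, $n=r^2$, $s=n-1$ and $w=\theta'-k_0$. For $\chi=0$ the density of $F/n_0$, measured from the zero-momentum state $\psi=\pm1$, is
\begin{align}
e&=\tfrac12|\psi'|^2-k_0\im(\psi^*\psi')+U,\nonumber\\
U&=2\beta^2v^2+\tfrac12c^2s^2 .
\end{align}
We regard complex numbers as plane vectors, with $a\cdot b=\re(a^*b)$. The stationary Gross-Pitaevskii (GP) equation is $\psi''=2ik_0\psi'+\nabla U$, that is,
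\begin{align}
r''&=r\left(\theta'^2-2k_0\theta'+4\beta^2\sin^2\theta+2c^2s\right),\label{radial}\\
(nw)'&=2\beta^2n\sin2\theta .\label{angular}
\end{align}
It has a first integral $I$, defined by
\begin{equation}
r'^2+n\theta'^2=2I+4\beta^2v^2+c^2s^2 .
\label{first}
\end{equation}

\emph{Pointwise bounds.} For the rest of this section let $c\ge k_0+\beta$. Consider a stripe with $r\ge1$ and $\theta'>0$, whose phase increases from $-\pi/2$ to $\pi/2$ on $[0,d]$. By Eq.~(\ref{sym}), $r$ is an even, $\pi$-periodic function of $\theta$. If $0<I\le I_*\equiv5k_0^2/8$, we claim that everywhere
\begin{align}
&0<s\le k_0^2/2c^2,\label{b1}\\
&r\theta'>cs,\label{b2}\\
&n\theta'>I/c,\label{b3}\\
&w^2+2\beta^2\sin^2\theta\le k_0^2 .\label{b4}
\end{align}

At a maximum of $r$, Eq.~(\ref{radial}) gives $2c^2s\le2k_0\theta'-\theta'^2\le k_0^2$. If $r=1$ at some point, then $r'=0$ and $r''\ge0$ there. Equations (\ref{radial}) and (\ref{first}) give at that point
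\[
\tfrac12r''=I+b-k_0\sqrt{2I+b},\qquad b=4\beta^2\sin^2\theta .
\]
The right side is convex on the rectangle $0\le I\le\frac58k_0^2$, $0\le b\le\frac45k_0^2$. It vanishes at the origin and is negative at the other three corners; the closest case is $1.425<\sqrt{2.05}$. It is therefore negative except at $I=b=0$. This contradiction proves Eq.~(\ref{b1}).

Next let $Z=r\theta'-cs$. Equation (\ref{angular}) gives
\[
Z'=-(2cr-2k_0+\theta')\,r'+4\beta^2v\cos\theta .
\]
Where $Z\le0$, Eq.~(\ref{first}) implies $|r'|>2\beta|v|$. The coefficient in parentheses exceeds $2\beta$, so $Z'\ne0$ at such a point. Hence the minimum of $Z$ is positive, which is Eq.~(\ref{b2}).

Now let $P=nw+k_0=n\theta'-k_0s$. By Eq.~(\ref{angular}), $P$ is nondecreasing for $0\le\theta\le\pi/2$, and by symmetry it is smallest at $\theta=0$. At that point $r'=v=0$, so
\[
P\ge r\theta'-cs=\frac{2I}{\sqrt{2I+c^2s^2}+cs}>\frac Ic ,
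\]
because $2I\le\frac54c^2$ and $s\le\frac12$. This proves Eq.~(\ref{b3}).

For Eq.~(\ref{b4}) it suffices to take $0\le\theta\le\pi/2$. If $w\le0$ at some angle, then $\theta'\le k_0$ at all smaller angles. Integrating $\dd P/\dd\theta\ge2\beta^2\sin2\theta/k_0$ gives $k_0P\ge2\beta^2\sin^2\theta$. Since $0<P\le k_0$, we obtain
\[
w^2\le(k_0-P)^2\le k_0^2-2\beta^2\sin^2\theta .
\]
If $w>0$, Eqs.~(\ref{first}) and (\ref{b1}) give $\theta'^2\le(\frac54+\frac45+\frac14)k_0^2$. Then $w^2<0.27k_0^2$, while $2\beta^2\le0.4k_0^2$, and Eq.~(\ref{b4}) follows.

\emph{Construction of the branch.} Take $\theta$ as the independent variable and put $T=1/\theta'$. Stripes with first integral $I$ are critical points of the Maupertuis action $A=\int_0^d(e+I)\,\dd x$, that is,
\begin{equation}
A=\int_0^\pi\dd\theta\left[\frac{r_\theta^2+r^2}{2T}+T(U+I)-k_0r^2\right].
\end{equation}
Set $\delta r=r\zeta$ and $\delta T=-Th$. Using Eqs.~(\ref{radial}) and (\ref{first}), the second variation becomes
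\begin{align}
B[\zeta,h]=\int\dd x\big[&(r\zeta'+r'h)^2+4c^2n^2\zeta^2\nonumber\\
&+2D\zeta h+n\theta'^2h^2\big],
\label{B}
\end{align}
where $D=|\psi'|^2-\psi\cdot\nabla U=2I-c^2s(n+1)$. Equation (\ref{b3}) gives $D<2cn\theta'$. Equation (\ref{b2}) gives $-D<2c^2sn<2cnr\theta'$. Thus
\begin{equation}
|D|<2cnr\theta',
\label{D}
\end{equation}
and the last three terms of Eq.~(\ref{B}) form a positive definite quadratic form.

At $\beta=0$ the stripes $\psi=-ire^{ikx}$ have $2c^2s=k(2k_0-k)$. As $k$ runs from $0$ to $2k_0$, their $I$ runs from $0$ to $2k_0^2$, so one of them has $I=I_*$ and $r>1$. Starting from it, we first raise $\beta$ to its actual value and then lower $I$, keeping $c$ fixed.

Eliminating $T$ leaves a regular second-order equation for $r(\theta)$. Its linearization is invertible because $B$ is positive, so the implicit function theorem always allows a further step. Equations (\ref{first}), (\ref{b1}) and (\ref{b3}) bound $r$, $r_\theta$, $T$ and $1/T$ as long as $I$ stays away from zero. Limits of solutions are therefore solutions with $r\ge1$, and Eq.~(\ref{b1}) restores $r>1$. The continuation thus reaches every $I\in(0,I_*]$.

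Along the branch $\partial_IA=d$. Differentiating the stationarity condition gives $\partial_Id=-B[\zeta,h]<0$, where $(\zeta,h)$ describes the derivative of the solution with respect to $I$. Hence $k$ increases with $I$, up to a value $k_*$. For $I=I_*$ and $\theta=0$ we have $n\theta'^2>k_0^2(\frac54+s^2)\ge k_0^2n$. Since $nw$ is smallest there, $\theta'>k_0$ everywhere, and $k_*>k_0$.

\emph{The limit of long period.} As $I\to0$, the bounds allow us to extract locally convergent subsequences. Any limit has $I=0$, $r\ge1$ and $r\theta'\ge cs$, and hence $|r'|\le2\beta|v|$. Suppose that $v=0$ and $s>0$ at some point. There $r'=0$, $r\theta'=cs$ and $|r''|\le2\beta|v'|=2\beta cs$. However, Eq.~(\ref{radial}) gives
\[
r''=c^2s^2/r+2cs(cr-k_0)>2\beta cs .
\]
So a limit with a zero of $v$ has $s=0$ and $\psi'=0$ at that zero, and it is the constant $\pm1$.

Centered at $x=d/2$, the stripes therefore converge to $\psi=1$. In particular $d\to\infty$, and the branch covers $0<k\le k_*$.

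Centered at $x=0$, a subsequence converges to a solution $W$ with $-\pi<\theta<0$. Its phase is monotone and bounded, and its derivatives are bounded, so $\theta'\to0$ at infinity. It follows that $s$, $r'$ and $v$ tend to zero. Thus $W$ is a kink, with $W(\pm\infty)=\pm1$. Since $v\ne0$, the proof of Eq.~(\ref{b1}) gives $s>0$ on the kink. Consequently $\theta'>0$, and Eqs.~(\ref{b4}) and (\ref{D}) hold for $W$ as well.

\emph{Dispersion.} The mean of $e$ is $\bar e=kA/\pi-I$. Hence $\partial_k\bar e=A/\pi$, which increases with $k$, and $\bar e(k)$ is strictly convex. Multiplying the GP equation by $\psi$ and averaging gives
\[
\bar e=-\tfrac12c^2\,\overline{s(n+1)}<0 .
\]
By Eq.~(\ref{b2}), $\bar s$ and $\bar e$ vanish as $k\to0$. At the other end $A(I_*)>0$, because $e\ge-k_0^2/2-k_0^4/8c^2>-I_*$ pointwise. Thus $\bar e$ has a unique minimum $k_m$, and $0<k_m<k_*$.

\section{Stability of supersolid}
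\label{sec3}

We perturb a stripe by $\psi\to\psi+\eta$ and by a small $\chi$ in Eq.~(\ref{spinor}). The density and spin density are $n_0(|\psi|^2+|\chi|^2)$ and $-2n_0\im(\psi^*\chi)$, and $\hat H_0$ does not couple the two fields. The second-order change of $F/n_0$ is therefore $(Q_+[\eta]+Q_-[\chi])/2$, with
\begin{align}
Q_+[\eta]&=Q_0[\eta]+4c^2\int\dd x\,(\re\psi^*\eta)^2,\nonumber\\
Q_-[\chi]&=Q_0[\chi]+4c_s^2\int\dd x\,(\im\psi^*\chi)^2,\nonumber\\
Q_0[\eta]&=\int\dd x\,\big[|\eta'|^2-2k_0\im(\eta^*\eta')\nonumber\\
&\qquad\qquad+4\beta^2(\im\eta)^2+2c^2s|\eta|^2\big].
\end{align}
Let $L_\pm$ be the symmetric operators of $Q_\pm$, acting on real two-component fields. The identities below hold for perturbations of compact support. They also hold for Bloch waves, with the forms extended to Hermitian ones and integrated over one period.

The linearized time-dependent GP equation reads $2\dot\eta=L_-\chi$, $2\dot\chi=-L_+\eta$. The Bogoliubov frequencies therefore obey
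\begin{equation}
4\omega^2\eta=L_-L_+\eta .
\label{bog}
\end{equation}
If $L_-$ is positive definite at a given $q$, the lowest value of $4\omega^2$ is the minimum of $Q_+[\eta]/\langle\eta,L_-^{-1}\eta\rangle$. The same holds with $L_+$ and $L_-$ exchanged. Thus all frequencies are real if both operators are positive. There is a growing mode if one is positive definite and the other has a negative direction.

Both forms can be reduced by factoring out a zero mode, as in Jacobi's treatment of the second variation. The GP equation gives $L_+\psi'=0$ and $L_+\psi=4c^2n\psi$. For a real function $f$ and any field $\phi$,
\begin{equation}
L_+(f\phi)=fL_+\phi-f''\phi-2f'(\phi'-ik_0\phi).
\label{comm}
\end{equation}
When $\theta'>0$, every perturbation can be written as $\eta=f\psi'+\zeta\psi$ with real $f$ and $\zeta$. Equation (\ref{comm}) and integration by parts give
\begin{align*}
Q_+[f\psi']&=\int\dd x\,|\psi'|^2f'^2,\\
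Q_+[\zeta\psi]&=\int\dd x\,(n\zeta'^2+4c^2n^2\zeta^2),\\
\langle\zeta\psi,L_+f\psi'\rangle&=\int\dd x\,f'(rr'\zeta'+D\zeta).
\end{align*}
Comparing with Eq.~(\ref{B}), we find
\begin{equation}
Q_+[\eta]=B[\zeta,f'].
\label{Qplus}
\end{equation}
By Eq.~(\ref{D}), this is positive unless $\zeta=0$ and $f$ is constant. The exception is a translation, which occurs only at $q=0$.

For the other form put $\chi=(\xi+i\delta)\psi$, which requires only $n>0$. Since $\psi$ is a zero mode of $Q_0$,
\begin{align*}
Q_0[\chi]=\int\dd x\,n\big[&\xi'^2+\delta'^2+2w(\xi\delta'-\delta\xi')\\
&+4\beta^2(\delta^2\cos2\theta+\xi\delta\sin2\theta)\big].
\end{align*}
By Eq.~(\ref{angular}), the last term equals $2(nw)'\xi\delta$. Integrating it by parts yields
\begin{align}
Q_-[\chi]&=\int\dd x\,n\left[(\xi'-2w\delta)^2+\delta'^2+4M\delta^2\right],\nonumber\\
M&=c_s^2n+\beta^2\cos2\theta-w^2 .
\label{Qminus}
\end{align}
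Equations (\ref{b1}) and (\ref{b4}) give
\begin{equation}
M>M_0\equiv c_s^2+\beta^2-k_0^2 .
\end{equation}
For $n_0\ge n_s$ we have $M_0\ge0$. Then $Q_-$ is positive unless $\delta=0$ and $\xi$ is constant, which is the phase mode at $q=0$. This completes the proof of (i).

As a check, at $\Omega=0$ the conditions (\ref{D}) and $M>0$ reduce to $|k-k_0|<c\sqrt n$ and $|k-k_0|<c_s\sqrt n$. These are the known stability conditions for counterflow \cite{law}.

Now let $n_d\le n_0<n_s$, so that $M_0<0$. For the uniform state $\psi=1$, the Fourier symbol of $L_-$ has determinant $q^2(q^2+4M_0)$, which is negative at small $q$. Hence $Q_-$ is negative on some wave packet of compact support. As $k\to0$, the stripe converges to $\psi=1$ on arbitrarily long intervals around $d/2$. The packet then fits inside one period and still has $Q_-<0$. Its periodic copies give a negative direction at every $q$. Since $L_+$ is positive definite for $q\ne0$, statement (ii) follows. The line $M_0=0$ is the known limit of stability of the zero-momentum state against spin polarization \cite{li12}.

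Stability has two further consequences. In two or three dimensions, a transverse momentum $q_\perp$ adds $q_\perp^2$ to both $L_\pm$, so a stable stripe remains stable. On a ring containing an even number of periods, a stable stripe is a strict local minimum of the conserved functional $F$, up to translation and phase. It is therefore also orbitally stable under the nonlinear GP dynamics.

\section{Stability windows at long period}
\label{sec4}

We now assume $n_d>n_s$ and let $n_0$ decrease through $n_d$. Denote by $L_\infty$ the operator $L_+$ at $\psi=\pm1$. Solutions of $L_\infty\eta=0$ proportional to $e^{\lambda x}$ have
\begin{equation}
\lambda^4-4(c^2+\beta^2-k_0^2)\lambda^2+16c^2\beta^2=0 .
\end{equation}
The roots are $\lambda=\pm\kappa\pm ip$, with $\kappa=\sqrt{(c+\beta)^2-k_0^2}$ and $p$ given by Eq.~(\ref{p}). Thus $n_d$ is exactly the density below which the tails of the kink oscillate. The operator $L_\infty$ stays positive definite near $n_d$, since its symbol has positive trace and determinant $(q^2-4c\beta)^2+4\kappa^2q^2$.

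\emph{Continuation of the kink.} At $n_0=n_d$, Eqs.~(\ref{D}) and (\ref{Qplus}) show that $Q_+\ge0$ for the kink $W$. Approximate a square-integrable zero mode by functions of compact support. The nonnegative integrand of Eq.~(\ref{B}) must then vanish on every bounded interval, so the mode is a multiple of $W'$. The essential spectrum is that of $L_\infty$ and is positive. Since $\re W'(0)\ne0$, there is $\gamma>0$ such that
\begin{equation}
Q_+[\rho]\ge2\gamma\|\rho\|_{H^1}^2\quad\text{if }\re\rho(0)=0 .
\label{coer}
\end{equation}
This applies in particular when $\rho(-x)=-\rho^*(x)$. The implicit function theorem in this symmetry class continues $W$ to all $n_0$ near $n_d$. Equation (\ref{coer}) persists with a smaller $\gamma$. So do positive lower bounds on $n$ and $M$, because $M_0>0$ at $n_d$.

\emph{Chains of kinks.} Place copies of $(-1)^jW$ at the points $x=jd$, and join them with a smooth cutoff within unit distance of the midpoints. Let $\tau$ denote the size of the tail at $x=d/2$. The chain has the symmetries (\ref{sym}) and solves the GP equation up to an error $O(\tau)$.

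Take a partition of unity $\sum_j\upsilon_j^2=1$, with $\upsilon_j$ supported in $|x-jd|<2d/3$ and $\upsilon_j'=O(1/d)$. Then
\[
Q_+[\rho]=\sum_jQ_+[\upsilon_j\rho]-\int\dd x\sum_j\upsilon_j'^2|\rho|^2 .
\]
Applying Eq.~(\ref{coer}) to each term gives, for large $d$,
\begin{equation}
Q_+[\rho]\ge\gamma\|\rho\|_{H^1}^2\quad\text{if }\re\rho(jd)=0\text{ for all }j .
\label{coer2}
\end{equation}
This holds for every background that is uniformly close to the chain. The contraction mapping theorem, applied on one period among functions obeying Eq.~(\ref{sym}), now gives an exact stripe with
\begin{equation}
\|\psi-W\|_{H^2(0,d/2)}=O(\tau).
\label{close}
\end{equation}
It is the only such stripe uniformly close to the chain. Indeed, the difference of two of them would be a zero mode of $Q_+$ averaged along the segment between them, contrary to Eq.~(\ref{coer2}). The construction is continuous in $d$ and $n_0$, and uniform for $n_0$ near $n_d$. These stripes have $n>0$ and $M>0$, so $Q_-$ is positive apart from the phase mode.

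The chains belong to the branch of Sec.~\ref{sec2}. At $n_0=n_d$, the stripes that converge to $W$ do so uniformly on $[0,d/2]$. To see this, note that $\theta$ is monotone and so is small on $[X,d/2]$ for large $X$. Equation (\ref{b2}) gives $\int_X^{d/2}s\,\dd x=O(|\theta(X)|)$, and $s'$ is bounded, so $s$ is small there too. By uniqueness, the two families coincide at arbitrarily large periods $d_0$.

The compact piece $\pi/d_0\le k\le k_*$ continues to nearby $n_0$ at fixed $k$, because $Q_+$ is positive on perturbations obeying Eq.~(\ref{sym}). It stays stable, because $\theta'>0$, $M>0$ and Eq.~(\ref{D}) are open conditions. At $d_0$ it joins the chains. Since $d_0$ can be arbitrarily large, the lower edge of the window around $k_m$ tends to zero as $n_0\to n_d$.

\emph{Overlap of the tails.} Fix $n_0$ slightly below $n_d$, so that $p>0$, and take $\tau=e^{-\kappa d/2}$. Both decaying exponents are simple and have real part $-\kappa$. The stable manifold theorem gives $W=1+Y+o(e^{-\kappa x})$, where $Y$ is a nonzero decaying solution of $L_\infty Y=0$. For bounded $|x-d/2|$ and $d\to\infty$, we claim that
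\begin{equation}
\psi(x)=1+Y(x)+Y^*(d-x)+o(\tau),
\label{mid}
\end{equation}
together with two derivatives.

By Eq.~(\ref{close}), the functions $[\psi(d/2+y)-1]/\tau$ are locally bounded. Along subsequences they converge to solutions of the linear equation. Again by Eq.~(\ref{close}), such a limit differs from the limit of $Y(d/2+y)/\tau$ by a solution that is square integrable on $y<0$, and hence purely growing. This fixes the decaying part of the limit. The symmetry $\psi(d-x)=\psi^*(x)$ fixes the growing part, which proves Eq.~(\ref{mid}).

Define $y_-(x)=Y'(x)$ and $y_+(x)=\partial_xY^*(d-x)$. Their Wronskian
\begin{equation}
\Gamma=y_+'\cdot y_--y_+\cdot y_-'-2k_0\,(iy_+)\cdot y_-
\end{equation}
is independent of $x$. Evaluating it at $x=0$ shows that
\begin{equation}
\Gamma=C\tau^2\cos(pd+\alpha),
\label{Gamma}
\end{equation}
with constants $C\ge0$ and $\alpha$. As $d$ varies, $y_+$ spans the growing solutions, and any two decaying solutions have zero Wronskian. If $C$ vanished, $y_-$ would have zero Wronskian with every solution, and so would itself be zero. Hence $C>0$.

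\emph{Energy of kink displacements.} Let $\Theta_1$ and $\Theta_2$ be translates of a fixed smooth step from $0$ to $1$, of unit width, located at $d/2-R$ and $d/2+R$. On $[0,d]$ put
\begin{equation}
\phi=\Theta_1y_++\Theta_2(\psi'-y_+).
\end{equation}
This field vanishes near $x=0$ and equals $\psi'$ near $x=d$, so it displaces one kink relative to its neighbor. Since $L_+\psi'=0$,
\begin{align*}
L_+\phi={}&[L_+,\Theta_1]y_++[L_+,\Theta_2](\psi'-y_+)\\
&+(\Theta_1-\Theta_2)L_+y_+ .
\end{align*}
Below, $o(\cdot)$ refers to $d\to\infty$ at fixed $R$, and the constants in $O(\cdot)$ do not depend on $R$. By Eq.~(\ref{mid}), $\psi'-y_+=y_-+o(\tau)$ and $L_+y_+=o(\tau)$. Also, $y_+$ on the first step and $y_-$ on the second are $O(\tau e^{-\kappa R})$. Therefore
\begin{equation}
\|L_+\phi\|_{L^2}=O(\tau e^{-\kappa R})+o(\tau).
\label{res}
\end{equation}

Green's identity gives $\int_0^d\psi'\cdot L_+\phi\,\dd x=0$, so
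\[
G\equiv\int_0^d\phi\cdot L_+\phi\,\dd x=\int_0^d(\phi-\psi')\cdot L_+\phi\,\dd x .
\]
Up to terms $O(\tau e^{-\kappa R})+o(\tau)$, the factor $\phi-\psi'$ equals $-y_-$ on the first step and vanishes on the second. Equation (\ref{comm}) and one integration by parts give
\[
-\int y_-\cdot[L_+,\Theta_1]y_+\,\dd x=\int\Theta_1'\,\Gamma\,\dd x=\Gamma .
\]
Hence
\begin{equation}
G=\Gamma+O(\tau^2e^{-2\kappa R})+o(\tau^2).
\label{G}
\end{equation}

For an arbitrary perturbation $\eta$, define
\[
t_j=\frac{\re\eta(jd)}{\re\psi'(jd)},\qquad \Delta_j=t_{j+1}-t_j,
\]
and let $\phi_j(x)=(-1)^j\phi(x-jd)$. On $[jd,(j+1)d]$ write $\eta=t_j\psi'+\Delta_j\phi_j+\rho$. The first two terms join smoothly from one period to the next, and $\re\rho(jd)=0$. We obtain the exact decomposition
\begin{equation}
Q_+[\eta]=Q_+[\rho]+\sum_j\left(G\Delta_j^2+2\Delta_j\langle\rho,L_+\phi_j\rangle\right).
\label{decomp}
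\end{equation}
Equations (\ref{coer2}), (\ref{res}) and (\ref{G}), with the Cauchy-Schwarz inequality, then give
\begin{align}
Q_+[\eta]\ge{}&\frac\gamma2\|\rho\|_{H^1}^2+\tau^2\big[C\cos(pd+\alpha)\nonumber\\
&-O(e^{-2\kappa R})-o(1)\big]\sum_j\Delta_j^2 .
\end{align}

Given $\epsilon>0$, choose first $R$ and then $d$ large. If $\cos(pd+\alpha)>\epsilon$, then $Q_+$ is positive unless $\rho=0$ and all $t_j$ are equal, which is a translation. The stripe is stable.

If $\cos(pd+\alpha)<-\epsilon$, then $G<0$. The choice $\rho=0$, $t_j=e^{iqjd}$ gives $Q_+=4G\sin^2(qd/2)$ per period, which is negative for every $q\ne0$. Since $L_-$ is positive definite there, Eq.~(\ref{bog}) has a growing mode at every $q\ne0$. This proves Eq.~(\ref{windows}), shows that $k_{c1}>0$, and completes the proof of (iii).

Asymptotically, the stable and unstable ranges of $d$ thus have the same length $\pi/p$. In terms of wave number, stability changes near $k=p/(j+\frac12-\alpha/\pi)$ for every large integer $j$.

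\section{Experimental observation}
\label{sec5}

The stable stripes of (i) and (iii) occur at parameters where stripes are favored over both uniform phases. A plane wave with density $nn_0$ and spin polarization $z$ has
\[
e\ge\tfrac12c^2(n-1)^2+\tfrac12nz^2(c_s^2n+\beta^2-k_0^2).
\]
For $c\ge k_0$ and $n_0\ge n_s$, this is at least $-k_0^2/16$. The trial stripe $\psi=e^{ik_0x}$ has the lower value $\bar e=\beta^2-k_0^2/2\le-0.3k_0^2$.

The computations of Ref.~\cite{xia} used a mean density $\bar n$ with $g\bar n\approx0.5k_0^2$. This lies far below the densities in Eq.~(\ref{nc}), so their finite $k_{c1}$ is consistent with our results. For their ratio $g_{12}/g=0.8$ and for $\Omega=0.4k_0^2$, the lower threshold vanishes when $gn_0\ge8k_0^2$. At fixed density, this requires reducing $k_0$ by a factor of about four, for example through a smaller angle between the Raman beams. The stripes could then be stretched by exciting the spin dipole mode \cite{geier,xia}.

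The additional windows require $g_{12}/g<\sqrt{\Omega/2k_0^2}$. The values $g_{12}/g=0.4$ and $\Omega=0.4k_0^2$ used in Ref.~\cite{lyu} satisfy this condition. They give $gn_s\approx2.67k_0^2$ and $gn_d\approx2.99k_0^2$. By Eq.~(\ref{Gamma}), however, the stiffness of the crystal in these windows is of order $e^{-\kappa d}$. They will be much harder to observe than the disappearance of $k_{c1}$.

\section{Conclusion}
\label{sec6}

We have determined when a spin-orbit coupled supersolid can be stretched without limit. For $\Omega\le2k_0^2/5$ and $n_0\ge\max(n_d,n_s)$, every stripe from $k=0$ to beyond the optimal wave number is stable. Below this density, stability is lost in one of two ways. For $g_{12}/g>\sqrt{\Omega/2k_0^2}$, the nearly uniform regions between kinks become unstable to spin polarization. For $g_{12}/g<\sqrt{\Omega/2k_0^2}$, the kink tails begin to oscillate, and the single stable interval breaks into infinitely many windows. Two thresholds therefore do not suffice, in general, to describe metastable supersolids.

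Our results concern the homogeneous mean-field model. We have not estimated the width $\Delta n$ of the density interval in (iii), and we have bounded $k_{c2}$ only from below. It remains open how far the additional windows extend toward lower density and stronger Raman coupling.

\end{document}
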